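\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\SetKwFor{Upon}{upon}{do}{end}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Opt}{\mathrm{OPT}}

\title{A Short Proof for Configuration Balancing\\ with Stochastic Requests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In configuration balancing with stochastic requests, every request offers several random load vectors on $m$ resources. One vector per request must be selected, before its value is seen, so as to minimize the expected maximum load. Eberle, Gupta, Megow, Moseley, and Zhou proved that efficiently computable non-adaptive policies come within a factor $O(\frac{\log m}{\log\log m})$ of the best adaptive policy offline, and within $O(\log m)$ online. Both factors are tight.

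\medskip
We give an elementary two-page proof of their theorem. The original proof rests on an inductively constructed near-optimal policy. We instead stop the optimal policy once and rescale its selection probabilities. One application of Jensen's inequality then bounds the makespan in both settings and also supplies the potential function for the online algorithm. The proof gives explicit constants, and it shows that the offline algorithm can be made deterministic.
\end{abstract}

\section{Introduction}

In \emph{configuration balancing}, $n$ requests share $m\ge 2$ resources. Request~$j$ must be served in one of $q_j$ \emph{configurations}, and configuration~$c$ puts load $X_{ij}(c)\ge 0$ on resource~$i$. Selecting $c_1,\dots,c_n$ results in the \emph{makespan} $\max_i\sum_j X_{ij}(c_j)$. The standard examples are load balancing, where a configuration is a machine for a job, and virtual circuit routing, where it is a path for a demand.

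With \emph{stochastic requests}, the vectors $X_j(c)=(X_{ij}(c))_{i\in[m]}$ are random, with known distributions and finite means. Different requests are independent, while any dependence within a request is allowed. The value of $X_j(c_j)$ is revealed once $c_j$ has been irrevocably selected, and the cost of a policy is its expected makespan.

A policy is \emph{adaptive} if it may use the values revealed so far, and \emph{non-adaptive} otherwise. An \emph{offline} policy knows all distributions in advance and may serve the requests in any order. An \emph{online} policy is shown a fixed list of requests one at a time and must serve each before seeing the next. Our benchmark throughout is an optimal offline adaptive policy, whose (random) makespan we denote by~$\Opt$.

\subsection{Our Results}

\paragraph{Main result.}
We give a new proof of the main theorem of Eberle, Gupta, Megow, Moseley, and Zhou~\cite[Theorem~1.1]{EGMMZ}, stated here with the constants that our argument yields.\footnote{Statement numbers and descriptions of their proof refer to the arXiv version.}

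\begin{theorem}\label{thm:main}
Configuration balancing with stochastic requests and explicitly given configurations admits the following polynomial-time algorithms, both of which produce non-adaptive policies:
\begin{enumerate}
\item[(i)] a randomized \emph{offline} algorithm with expected makespan at most
\[
\Big(3+\frac{12\ln m}{\ln(1+\ln m)}\Big)\,\EE[\Opt]=O\Big(\frac{\log m}{\log\log m}\Big)\,\EE[\Opt];
\]
\item[(ii)] a deterministic \emph{online} algorithm with expected makespan at most $12\log_2(12m)\,\EE[\Opt]$.
\end{enumerate}
\end{theorem}

For the running time, one may think of each distribution as a table of outcomes and probabilities. The algorithms access it only through the expectations in \eqref{eq:a} and \eqref{eq:delta} below, which are the ones used in~\cite{EGMMZ}. The makespan bounds hold for arbitrary distributions.

As in~\cite{EGMMZ}, tightness follows from two earlier lower bounds. There are instances on $m$ identical machines where every non-adaptive policy has expected makespan $\Omega(\frac{\log m}{\log\log m})\,\EE[\Opt]$~\cite{GKNS}. Every online algorithm has competitive ratio $\Omega(\log m)$, already for deterministic jobs on unrelated machines~\cite{ANR}. So the two ratios are $\Theta(\frac{\log m}{\log\log m})$ and $\Theta(\log m)$.

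\paragraph{Derandomization.}
The offline algorithm can be made deterministic for all explicit instances (Remark~\ref{rem:det}). Eberle et al.\ derandomize the special case of unrelated machines, using the rounding theorem of Shmoys and Tardos~\cite{ST}.

\subsection{Technical Overview}

We keep the starting point of~\cite{EGMMZ}, which is to summarize each configuration by $m+1$ numbers.

\begin{definition}[Truncated and Exceptional Parts]
Given a threshold $\tau>0$, split a random variable $X$ into its \emph{truncated part} $X^T=X\one_{X<\tau}$ and its \emph{exceptional part} $X^E=X\one_{X\ge\tau}$. Set
\begin{equation}\label{eq:a}
a_{0j}(c)=\frac1\tau\,\EE\Big[\max_{i\in[m]}X^E_{ij}(c)\Big]
\qquad\text{and}\qquad
a_{ij}(c)=\frac1\tau\,\EE\big[X^T_{ij}(c)\big]\quad\text{for } i\in[m].
\end{equation}
These numbers always refer to the current value of $\tau$.
\end{definition}

The first task is to find a fractional assignment whose total in every coordinate $0,\dots,m$ is constant, for some $\tau=O(\EE[\Opt])$. The selection probabilities of the optimal policy will not do: after one large outcome, that policy can place many more large loads on other resources for free~\cite[Example~1.6]{EGMMZ}. Eberle et al.\ deal with this through a structure theorem~\cite[Theorem~1.7]{EGMMZ}. They build a new policy that restarts, after every bad event, with an optimal policy for the remaining requests. They then bound its makespan and its exceptional load by induction.

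We observe that the remaining requests need not be served at all. Stop the optimal policy for good when some load reaches~$\tau$. The stopped run contains at most one request with an exceptional part. For $\tau\ge3\,\EE[\Opt]$, it still serves each request with probability at least $2/3$. Scaling its selection probabilities by at most $3/2$ therefore gives the fractional assignment.

The second task is to find an integral assignment and bound its makespan. Eberle et al.\ derive one maximal inequality for each setting, from Bennett's inequality and from a Chernoff bound. Online, they also use an exponential potential, which can be linearized only for bounded increments. For this reason their linear program excludes configurations of large mean, and their structure theorem needs a second kind of restart.

We use the products $\prod_j(1+s\,a_{ij}(c_j))$ for all of these purposes. They bound the expected makespan directly, with $s\approx\ln m$ offline and $s=1$ online. They are also affine in the contribution of each request. Hence a greedy choice is at least as good as any fractional one, whatever its size, and no configuration has to be excluded.

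\subsection{Related Work}

The closest work is~\cite{EGMMZ}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of. From it we take the linear program (without its exclusion constraints), the treatment of exceptional load as an extra resource, and the comparison of the online algorithm with a fractional solution. Stopping the optimal policy and applying Markov's inequality is also one step of their induction. What is new is that this step suffices when followed by rescaling, and that one product formula handles the rest.

\paragraph{Stochastic scheduling and packing.}
Kleinberg, Rabani, and Tardos~\cite{KRT} used truncated and exceptional parts to approximate the best non-adaptive assignment on identical machines within a constant factor. Gupta, Kumar, Nagarajan, and Shen~\cite{GKNS} extended this to unrelated machines. Reading a fractional solution off a policy that runs until an overflow is familiar from the work of Dean, Goemans, and Vondr\'ak on stochastic knapsack~\cite{DGV}. Recently, Alem\'an Espinosa et al.~\cite{AGIOS} showed that on related machines, reserving two machines per job comes within a constant factor of the adaptive optimum.

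\paragraph{Rounding and online algorithms.}
Our algorithmic tools are classical. Lemma~\ref{lem:max} is the exponential moment method (see, e.g.,~\cite{Hoe}). Randomized rounding is due to Raghavan and Thompson~\cite{RT}, and its derandomization by pessimistic estimators to Raghavan~\cite{Rag}. Young~\cite{You} turned such estimators into greedy algorithms, and our update rule is that of the multiplicative weights method~\cite{AHK}. The doubling of the threshold and the comparison with the final weights follow Aspnes et al.~\cite{AAFPW}. For deterministic requests, Chen, Im, and Sirri~\cite{CIS} recently extended the $O(\log m)$ online bound to all monotone symmetric norms.

\section{Configuration Balancing with Stochastic Requests}

This section contains the whole proof. Apart from the inequalities of Markov and Jensen, it uses only that linear programs can be solved in polynomial time.

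\subsection{Structure lemma: ``Stop once and rescale''}

For $\tau>0$, consider the following linear program in variables $y_{cj}\ge0$:
\begin{equation}\tag{$\mathsf{LP}_\tau$}\label{lp}
\sum_{c}y_{cj}=1\quad\forall\, j\in[n],
\qquad\qquad
\sum_{j,c}a_{ij}(c)\,y_{cj}\le\frac12\quad\forall\, i\in\{0,\dots,m\}.
\end{equation}

\begin{lemma}\label{lem:lp}
If $\tau\ge3\,\EE[\Opt]$, then \eqref{lp} has a solution.
\end{lemma}

\begin{proof}
Run the optimal policy, and let $A_{cj}$ be the event that it selects configuration~$c$ for request~$j$ at a moment when all loads are still below~$\tau$. In every run,
\[
\sum_{j,c}\one_{A_{cj}}X^T_{ij}(c)\le\Opt\quad\text{for } i\in[m],
\qquad\text{and}\qquad
\sum_{j,c}\one_{A_{cj}}\max_iX^E_{ij}(c)\le\Opt .
\]
Indeed, the first sum is part of the load of resource~$i$. A nonzero term of the second sum raises some load to at least~$\tau$, so there is at most one such term, and it is part of that load.

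The policy learns nothing about request~$j$ before serving it, so $A_{cj}$ is independent of $X_j(c)$. Taking expectations and dividing by $\tau$ gives
\[
\sum_{j,c}a_{ij}(c)\,\PP[A_{cj}]\le\frac{\EE[\Opt]}{\tau}\le\frac13\qquad\text{for } i=0,\dots,m.
\]
If $\Opt<\tau$, then for each $j$ one of the events $A_{cj}$ occurs. By Markov's inequality,
\[
p_j:=\sum_c\PP[A_{cj}]\ge\PP[\Opt<\tau]\ge\frac23 .
\]
Hence $y_{cj}=\PP[A_{cj}]/p_j$ solves \eqref{lp}.
\end{proof}

Both algorithms find their threshold by doubling. To get a starting value, let
\begin{equation}\label{eq:delta}
\delta_j=\min_c\EE\big[\max_iX_{ij}(c)\big].
\end{equation}
A request with $\delta_j=0$ can be served without any load and then ignored, so we assume $\delta_1>0$. We have $\delta_1\le\EE[\Opt]$, since the configuration that a policy selects for request~$1$ is independent of that request's vectors. Selecting the minimizers in \eqref{eq:delta} shows $\EE[\Opt]\le\sum_j\delta_j$. Thus, if $\tau$ starts at $\delta_1$ and is doubled only when $\tau<3\,\EE[\Opt]$, then at all times
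\begin{equation}\label{eq:tau}
\tau<6\,\EE[\Opt].
\end{equation}
The number of doublings is then at most $\log_2(6\sum_j\delta_j/\delta_1)$, which is polynomial in the input size.

\subsection{Offline Setting}

The following bound on the makespan of a non-adaptive policy is used both offline and online.

\begin{lemma}\label{lem:max}
Let $J\subseteq[n]$. For each $j\in J$, let $c_j$ be fixed, or drawn at random independently of everything else, and write $\bar a_{ij}=\EE[a_{ij}(c_j)]$. Then, for all $\tau,s>0$,
\[
\EE\Big[\max_i\sum_{j\in J}X_{ij}(c_j)\Big]\le\tau\bigg(\sum_{j\in J}\bar a_{0j}+\log_{1+s}\sum_{i=1}^m\prod_{j\in J}(1+s\,\bar a_{ij})\bigg).
\]
\end{lemma}

\begin{proof}
Let $Z_{ij}=X^T_{ij}(c_j)/\tau\in[0,1]$ and $M=\max_i\sum_{j\in J}Z_{ij}$. The makespan is at most $\sum_{j\in J}\max_iX^E_{ij}(c_j)+\tau M$, and the first summand has expectation $\tau\sum_{j\in J}\bar a_{0j}$. For the second, Jensen's inequality, independence across requests, and the convexity bound $(1+s)^z\le1+sz$ on $[0,1]$ give
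\[
(1+s)^{\EE[M]}\le\EE\big[(1+s)^M\big]\le\sum_{i=1}^m\prod_{j\in J}\EE\big[(1+s)^{Z_{ij}}\big]\le\sum_{i=1}^m\prod_{j\in J}(1+s\,\bar a_{ij}).\qedhere
\]
\end{proof}

The offline algorithm is randomized rounding of \eqref{lp}.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{Offline rounding}\label{alg:off}
$\tau\leftarrow\delta_1$\;
\lWhile{\eqref{lp} has no solution}{$\tau\leftarrow2\tau$}
$y\leftarrow$ a solution of \eqref{lp}\;
independently for each request $j$, select $c_j=c$ with probability $y_{cj}$\;
\end{algorithm}

\begin{lemma}\label{lem:off}
Algorithm~\ref{alg:off} maintains \eqref{eq:tau}, and its expected makespan is at most $\big(3+\frac{12\ln m}{\ln(1+\ln m)}\big)\EE[\Opt]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lp}, the threshold is doubled only when $\tau<3\,\EE[\Opt]$, so \eqref{eq:tau} holds. Take $s=\lceil\ln m\rceil\le2\ln m$. The constraints of \eqref{lp} say that $\sum_j\bar a_{ij}\le\frac12$ for all $i$, and so $\prod_j(1+s\,\bar a_{ij})\le e^{s/2}\le m$. Lemma~\ref{lem:max} bounds the expected makespan by $\tau\big(\frac12+\log_{1+s}m^2\big)$, and \eqref{eq:tau} gives the claim.
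\end{proof}

\subsection{Online Setting}

The online algorithm keeps the products of Lemma~\ref{lem:max}, with $s=1$, as weights and greedily minimizes their sum. Coordinate~$0$ starts with weight~$m$, so that it can grow only by a constant factor. A \emph{phase} is a maximal period during which $\tau$ does not change.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{Online greedy}\label{alg:on}
$\tau\leftarrow\delta_1$ and $(w_0,w_1,\dots,w_m)\leftarrow(m,1,\dots,1)$\tcp*[r]{when request 1 arrives}
\Upon{arrival of request $j$}{
  \While{$\min_c\sum_{i=0}^m w_i\,(1+a_{ij}(c))>4m$}{
    $\tau\leftarrow2\tau$ and $w\leftarrow(m,1,\dots,1)$\tcp*[r]{new phase}
  }
  select a configuration $c_j$ that attains the minimum\;
  $w_i\leftarrow w_i\,(1+a_{ij}(c_j))$ for $i=0,\dots,m$\;
}
\end{algorithm}

\begin{lemma}\label{lem:on}
Algorithm~\ref{alg:on} maintains \eqref{eq:tau}, and its expected makespan is at most $12\log_2(12m)\,\EE[\Opt]$.
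\end{lemma}

\begin{proof}
We first show that a threshold $\tau\ge3\,\EE[\Opt]$ is never doubled. By Lemma~\ref{lem:lp}, the program \eqref{lp} for the entire instance has a solution~$y$. Consider any test of the while-condition, and tentatively perform the minimizing update. Call the resulting weights $w'$, so that $W=\sum_iw'_i$ is the value being tested. Let $J$ consist of the current request and those served earlier in this phase. For $j\in J$, let $w^j$ be the weights just before the update for~$j$. Weights only grow within a phase, so $w^j\le w'$. The phase starts with total weight $2m$, and a minimum is at most an average, so
\[
W-2m=\sum_{j\in J}\min_c\sum_{i=0}^mw^j_i\,a_{ij}(c)
\le\sum_{j\in J}\sum_cy_{cj}\sum_{i=0}^mw'_i\,a_{ij}(c)
\le\frac W2 .
\]
Thus $W\le4m$ and the threshold is not doubled. This proves \eqref{eq:tau}.

Now take any phase, with threshold $\tau$, set of served requests $J$, and final weights~$w$. All three are deterministic, because the algorithm never looks at a realization. The numbers $w_0$ and $\sum_{i=1}^mw_i$ are each at least $m$ and add up to at most $4m$, so each is at most $3m$. Therefore
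\[
1+\sum_{j\in J}a_{0j}(c_j)\le\prod_{j\in J}\big(1+a_{0j}(c_j)\big)\le3
\qquad\text{and}\qquad
\sum_{i=1}^m\prod_{j\in J}\big(1+a_{ij}(c_j)\big)\le3m .
\]
By Lemma~\ref{lem:max} with $s=1$, the requests in $J$ have expected makespan at most $\tau(2+\log_2(3m))=\tau\log_2(12m)$. The overall makespan is at most the sum of the makespans of the phases. Their thresholds double each time, so by \eqref{eq:tau} they add up to less than $12\,\EE[\Opt]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:off} and~\ref{lem:on} give the two bounds. Neither algorithm uses a realized value, so both policies are non-adaptive. By \eqref{eq:tau}, both try polynomially many thresholds. For each threshold, Algorithm~\ref{alg:off} solves one linear program of polynomial size, and Algorithm~\ref{alg:on} evaluates at most one sum of $m+1$ terms per configuration. Hence both run in polynomial time.
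\end{proof}

\begin{remark}[Derandomization]\label{rem:det}
Keep $\tau$, $y$, and $s$ from the proof of Lemma~\ref{lem:off}, where $\bar a_{ij}=\sum_ca_{ij}(c)\,y_{cj}$. That proof shows
\[
\Psi(y):=\sum_j\bar a_{0j}+\frac1{m^2}\sum_{i=1}^m\prod_j(1+s\,\bar a_{ij})\le\frac32 .
\]
For each $j$, the function $\Psi$ is affine in the probability vector $(y_{cj})_c$, so replacing this vector by the best unit vector does not increase~$\Psi$. Doing so for $j=1,\dots,n$ yields, in deterministic polynomial time, an integral assignment with $\Psi\le\frac32$. By Lemma~\ref{lem:max}, its expected makespan is at most $\tau\big(\frac32+\log_{1+s}(\frac32m^2)\big)=O\big(\frac{\log m}{\log\log m}\big)\EE[\Opt]$.
\end{remark}

\section*{Conclusion}

Both guarantees for configuration balancing follow from one stopped run of the optimal policy and one exponential moment. We have treated only the main theorem of~\cite{EGMMZ}, and have not revisited their implementation for routing or their adaptive policies for related machines. Lemma~\ref{lem:lp} needs little beyond the facts that loads only grow and that a selection is independent of its outcome. Stopping and rescaling may therefore be useful for other stochastic problems in which every request must be served.

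\end{document}
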